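\documentclass[pre,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sg}{\hat{\boldsymbol{\sigma}}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Ballistic Annihilation: Global Fluctuations without Hydrodynamic Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuations of particle number, momentum and energy in a homogeneous gas of hard disks or spheres that annihilate with probability $p$ on collision. The existing theory rests on a truncated hierarchy, an assumption on the linearized Boltzmann spectrum, and a projection hypothesis of unknown accuracy. Starting from the stochastic $N$-particle dynamics, we remove all three for sufficiently small $p$. The scaled fluctuations converge, with all their moments, to a stationary Gaussian process when time and the number of survivors diverge at arbitrary relative rates. The same holds for any $p$ at which the scaling state is reached and the spectral assumption is satisfied. We obtain the covariances in closed form up to $O(p^2)$, and show that Onsager regression holds up to $O(p^3)$. The projection hypothesis is proved to give an incorrect momentum variance at first order in $p$.
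\end{abstract}
\maketitle

\section{Introduction}

A gas whose particles can destroy each other has no conserved quantity and no equilibrium ensemble, so its fluctuations must be deduced from the dynamics. Probabilistic ballistic annihilation (PBA) is a simple example: colliding hard spheres disappear with probability $p$ and otherwise scatter elastically \cite{ptd,cdt}. At the Boltzmann level the gas approaches a self-similar homogeneous decay state (HDS).

The fluctuations of the total number $N$, momentum $\mathbf P$ and energy $E$ in this state were computed by Maynar, Garc\'ia de Soria, Schehr, Barrat and Trizac \cite{II}, using the spectral analysis of Ref.~\cite{I}. Their calculation has three unproved ingredients. The hierarchy of correlation functions is truncated. The non-hydrodynamic modes of the linearized Boltzmann operator $\Lambda$ are assumed to decay quickly. Finally, $\Lambda$ is treated as if it commuted with the hydrodynamic projector. This last step is known not to be exact \cite{I}, and Ref.~\cite{II} leaves its accuracy to be judged by simulation. Gaussian statistics were observed numerically there, and modeled by a Langevin equation with adjusted noise.

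Later rigorous work on PBA concerns the mean behavior. Bagland and Lods proved existence and uniqueness of the scaling profile for small $p$ \cite{BL}. Alonso, Bagland and Lods obtained a spectral gap and, for $d\ge3$, convergence to the profile \cite{ABL}. Lods, Nota and Pezzotti studied the stochastic particle model and proved propagation of chaos on bounded time intervals for bounded collision rates \cite{LNP}. Gaussian limits are known on bounded intervals for coagulation \cite{Kol} and for elastic hard spheres out of equilibrium \cite{BGSS,OAI}, and uniformly in time for stable mean-field diffusions \cite{BS}. For the elastic Kac model, propagation of chaos is uniform in time \cite{MM,Hey}. These results do not cover the scaling regime of PBA, where the surviving fraction tends to zero and both the relative noise and some linear modes grow without bound.

Here we obtain three results. First, we prove a central limit theorem for the stochastic hard-sphere model throughout the scaling regime, however slowly the number of survivors diverges. It is unconditional for small $p$, and conditional on two properties of the Boltzmann equation otherwise. Second, we show that hydrodynamic and kinetic observables are uncorrelated to first order in $p$. This gives closed expressions for the covariances with controlled errors. Third, we prove that these expressions differ from those of Ref.~\cite{II} at order $p$.

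Section~\ref{s2} defines the model and Sec.~\ref{s3} the HDS. Section~\ref{s4} treats the Gaussian limit and the equal-time fluctuations, and Sec.~\ref{s5} the two-time correlations. We conclude in Sec.~\ref{s6}. The longer proofs are given in four appendices.

\section{General framework}\label{s2}

We take $N_0$ particles of unit mass in dimension $d=2$ or $3$. Their initial velocities are independent, with a law $f_0$ that has finite moments of all orders and is not a point mass. Each unordered pair collides at rate $v_{ij}/N_0$, where $\bv_{ij}=\bv_i-\bv_j$ and $v_{ij}=|\bv_{ij}|$. With probability $p$ the pair is removed. Otherwise
\begin{equation}
\bv_i'=\bv_i-(\bv_{ij}\cdot\sg)\sg,\qquad \bv_j'=\bv_j+(\bv_{ij}\cdot\sg)\sg,
\end{equation}
where the unit vector $\sg$ has density proportional to $(\bv_{ij}\cdot\sg)_+$. Relative to isotropic scattering, the deflection angle $\vartheta$ has density $1$ for spheres and $\frac\pi2|\sin(\vartheta/2)|$ for disks. This is the Kac model of PBA \cite{LNP}, which underlies homogeneous direct simulation Monte Carlo.

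For a function $\varphi$ of velocity, set $\varphi_i=\varphi(\bc_i)$ and $\Delta\varphi=\varphi_1'+\varphi_2'-\varphi_1-\varphi_2$, with the primed terms equal to zero after an annihilation. A bar denotes the average over the outcome of the collision. Writing $(h,\varphi)=\int\varphi\,dh$, the collision operator is defined by
\begin{equation}
(B(g,h),\varphi)=\frac12\iint c_{12}\,\overline{\Delta\varphi}\;g(d\bc_1)h(d\bc_2).
\end{equation}

Since empirical distributions are sums of Dirac masses, we work with signed measures. The space $\cM_k$ has the norm
\begin{equation}
\|h\|_k=\int w_k\,d|h|,\qquad w_k=(1+c^2)^{k/2}.
\end{equation}
Operator norms refer to $\cM_4$ unless stated otherwise. Weak convergence means convergence against bounded continuous functions. Closed balls of $\cM_4$ are weakly compact, and on them weak convergence extends to continuous functions that are $o(w_4)$. Brackets $\langle\cdot\rangle$ denote the average over realizations, and $C$ is a constant that may change from line to line.

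\section{Homogeneous decay state}\label{s3}

A \emph{profile} is an isotropic probability measure $\chi$, with all moments finite and $(\chi,c^2)=d/2$, such that
\begin{equation}\label{profile}
B(\chi,\chi)+\mathcal D\chi=0,\qquad \mathcal Dh=\alpha h-\beta\nabla\cdot(\bc h).
\end{equation}
Let $\nu_g(\bc_1)=\int c_{12}\,g(d\bc_2)$, $\nu=\nu_\chi$ and $e=2c^2/d$. We denote the average over colliding pairs by
\begin{equation}
[F]=\frac{1}{(\chi,\nu)}\iint c_{12}F\,\chi(d\bc_1)\chi(d\bc_2).
\end{equation}
Testing Eq.~(\ref{profile}) against $1$ and $e$ gives
\begin{equation}
\alpha=p(\chi,\nu),\qquad \theta\equiv2\beta/\alpha=[e_1]-1 .
\end{equation}
The function $\nu$ is isotropic and convex, hence nondecreasing in $c$, so $\beta\ge0$. Up to the unit of time, $\alpha$ and $\beta$ are the rates $2p\zeta_n$ and $p\zeta_T$ of Ref.~\cite{II}.

We introduce the scaled time, the reference values and the scaled empirical measure by
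\begin{equation}
e^{(\alpha+\beta)\tau}=1+(\alpha+\beta)t,\quad N_H=N_0e^{-\alpha\tau},\quad v_H=e^{-\beta\tau},\quad
\mu_\tau=\frac1{N_H}\sum_i\delta_{\bv_i/v_H}.
\end{equation}
In these variables collisions occur with intensity $\frac12N_Hc_{12}\,\mu_\tau(d\bc_1)\mu_\tau(d\bc_2)$. This is exact, because $c_{12}$ vanishes on the diagonal. The Boltzmann equation becomes
\begin{equation}\label{BE}
\partial_\tau g=B(g,g)+\mathcal Dg .
\end{equation}
We write $\Phi_\tau$ for its flow and $f_\tau=\Phi_\tau f_0$. The statement that the gas reaches the HDS is the following.

\medskip\noindent(A) \emph{As $\tau\to\infty$, $f_\tau\to\chi$ weakly and $\|f_\tau\|_2$ stays bounded.}\medskip

\noindent This is trivial for $f_0=\chi$. For other initial laws it presupposes a suitable Galilean frame and unit of velocity.

\section{Fluctuations in the HDS}\label{s4}

\subsection{Spectral properties of $\Lambda$}

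The linearized operator is $\Lambda h=2B(\chi,h)+\mathcal Dh$. Let $S_\tau=e^{\tau\Lambda}$, and let $U_\tau\varphi(\bc)=(S_\tau\delta_\bc,\varphi)$ be the dual evolution, with generator $\Lambda^\dagger$. Our spectral condition is

\medskip\noindent(S) \emph{$\Lambda$ has no eigenvalue with real part $\ge\alpha/2$ in $\cM_4$.}\medskip

\noindent This is the condition used in Ref.~\cite{II} to obtain a stationary limit, posed here in a space of measures. Appendix~\ref{aA} shows that the essential spectrum causes no difficulty for any $p\le1$, so that (S) implies
\begin{equation}\label{growth}
\|S_\tau\|\le Ce^{\omega\tau}\quad\text{for some }0<\omega<\alpha/2 .
\end{equation}

The hydrodynamic subspace $\mathcal H$ is spanned by $\chi$, $\xi=\chi+\nabla\cdot(\bc\chi)$ and the $\partial_i\chi$. Differentiating the exact solutions $\lambda^{d+1}\chi(\lambda\bc)$ and $\chi(\bc-\bu e^{\beta\tau})$ of Eq.~(\ref{BE}), and using Eq.~(\ref{profile}), one finds \cite{I}
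\begin{equation}\label{modes}
\Lambda\xi=0,\qquad\Lambda\partial_i\chi=\beta\,\partial_i\chi,\qquad\Lambda\chi=-(\alpha+\beta)\chi+\beta\xi .
\end{equation}
Let $\mathcal I$ be the span of $1$, $\bc$ and $e$. We define $\mathcal Ph$ as the element of $\mathcal H$ that agrees with $h$ on $\mathcal I$, and put $\mathcal Q=1-\mathcal P$. Let $M=\pi^{-d/2}e^{-c^2}$.

\medskip\noindent\textbf{Proposition.} \emph{There are $p_0,\delta,C>0$ such that for $0<p<p_0$ a profile exists and}
\begin{equation}\label{small}
\|\chi-M\|_9+\|\nabla(\chi-M)\|_9\le Cp,\qquad\|\mathcal QS_\tau\|\le Ce^{-\delta\tau}.
\end{equation}
\emph{Condition (S) holds, and (A) holds for every $f_0$ in a suitable frame and unit of velocity.}\medskip

Much of this is known in other function spaces \cite{BL,ABL}, and it serves here only as a tool. Appendix~\ref{aC} gives a proof that covers disks, measures and the uniform bounds we need.

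\subsection{Gaussian limit}

Define $X_\tau(\varphi)=N_H^{1/2}(\mu_\tau-f_\tau,\varphi)$. The choices $\varphi=1,e,c_x$ give $\delta N/N_H^{1/2}$, $4\,\delta E/(dN_H^{1/2}v_H^2)$ and $\delta P_x/(N_H^{1/2}v_H)$. We also set
\begin{equation}\label{Sigma}
\Gamma_g(\varphi,\psi)=\frac12\iint c_{12}\,\overline{\Delta\varphi\,\Delta\psi}\;g(d\bc_1)g(d\bc_2),\qquad
\Sigma(\varphi,\psi)=\int_0^\infty\!du\,e^{-\alpha u}\,\Gamma(U_u\varphi,U_u\psi),
\end{equation}
with $\Gamma=\Gamma_\chi$. The form $\Gamma$ is the collisional noise of Boltzmann--Langevin theory \cite{BZ,BMG}. The integral converges by Eq.~(\ref{growth}).

\medskip\noindent\textbf{Theorem.} \emph{Let $0<p\le1$ and let $\chi$ be a profile for which (A) and (S) hold, as is the case for $p<p_0$. Let $N_0\to\infty$ and $\tau\to\infty$ in any way such that $N_H(\tau)\to\infty$. Then any finite family $X_{\tau+u_i}(\varphi_i)$, with fixed $u_i\ge0$ and continuous $\varphi_i=O(w_2)$, converges in law and in all moments to a centered Gaussian family, with}
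\begin{equation}\label{CLT}
\lim\langle X_{\tau+u}(\varphi)X_\tau(\psi)\rangle=e^{-\alpha u/2}\,\Sigma(U_u\varphi,\psi),\qquad u\ge0 .
\end{equation}

The proof is in Appendix~\ref{aB}. The limit does not depend on $f_0$. Since $\langle X_\tau\rangle\to0$, the fluctuations may equally be measured from the exact finite-$N_0$ averages.

To connect with Ref.~\cite{II}, let
\begin{equation}
\mathcal T(\varphi,\psi)=\iint c_{12}\left(\overline{\varphi_1'\psi_2'}-\varphi_1\psi_2\right)\chi(d\bc_1)\chi(d\bc_2).
\end{equation}
Expanding $\Delta\varphi\,\Delta\psi$ and using Eq.~(\ref{profile}) gives $\mathcal T=\Gamma+(\chi,\varphi\Lambda^\dagger\psi+\psi\Lambda^\dagger\varphi-\alpha\varphi\psi)$. Hence the $u$ derivative of $e^{-\alpha u}(\chi,U_u\varphi\,U_u\psi)$ is $e^{-\alpha u}(\mathcal T-\Gamma)(U_u\varphi,U_u\psi)$. No smoothness is needed, since the gradient terms are absent in unscaled variables. Integration yields
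\begin{equation}\label{pair}
\Sigma(\varphi,\psi)=(\chi,\varphi\psi)+\int_0^\infty\!du\,e^{-\alpha u}\,\mathcal T(U_u\varphi,U_u\psi).
\end{equation}
The last term is the solution $\phi_H^s$ of the stationary pair equation of Ref.~\cite{II}, before any projection. The theorem thus justifies that equation for the stochastic model.

The hypotheses can also be checked in an example with $p=1$. The uniform law on the sphere $c^2=d/2$ is a profile with $\beta=0$, and the eigenvalue equation reads $(\lambda-\alpha+\nu)h=-\nu_h\chi$. For $\mathrm{Re}\,\lambda\ge\alpha/2$ the factor on the left never vanishes, so $h$ is a spherical harmonic times $\chi$. In degree $l$ the Funk--Hecke formula gives $\lambda=-\alpha(-\frac12)_l/(d-\frac12)_l\le\alpha/(2d-1)$, in Pochhammer notation. Thus (S) holds. For $f_0=\chi$ we obtain $\Sigma(1,1)=2/3$ and $\Sigma(c_x,c_x)=(d-1)/(2d-3)$.

\subsection{Hydrodynamic and kinetic parts of the correlations}

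From now on $p$ is small. Call a continuous function $\eta=O(w_4)$ \emph{kinetic} if $(h,\eta)=0$ for all $h\in\mathcal H$. Estimates will refer to functions with $|\eta|\le w_4$. By Eq.~(\ref{small}), $\eta_u=U_u\eta$ is kinetic and $|\eta_u|\le Ce^{-\delta u}w_4$.

We need two preliminary estimates. For $\psi\in\mathcal I$, the function $\psi M$ is a combination of $M$, $\nabla M$ and $\bc\cdot\nabla M$, so $\psi\chi$ lies within $O(p)$ of $\mathcal H$. Also, $\mathcal T$ vanishes for $p=0$ and $\chi=M$, so $\mathcal T=O(p)$. With Eq.~(\ref{pair}) these facts give, for kinetic $\eta$ and $\eta'$,
\begin{equation}\label{prelim}
(\chi,\eta\psi)=O(p),\qquad\Sigma(\eta,\eta')=(\chi,\eta\eta')+O(p).
\end{equation}

For $\psi\in\mathcal I$, only annihilation contributes to $\Delta\psi$. Let $a_\psi(\bc_1)=\int c_{12}(\psi_1+\psi_2)\chi(d\bc_2)$, and let $r_\psi=\mathcal Q^\dagger a_\psi$ be its kinetic part, so that $a_\psi-r_\psi\in\mathcal I$. Then
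\begin{equation}\label{split}
\Gamma(\varphi,\psi)=p(\chi,\varphi a_\psi),\qquad
\Lambda^\dagger\psi=-pa_\psi+\alpha\psi+\beta\bc\cdot\nabla\psi=\mathsf H\psi-pr_\psi .
\end{equation}
Here $\mathsf H$ acts on $\mathcal I$ as the transpose of Eq.~(\ref{modes}). Explicitly, $\mathsf H=\frac\alpha2(1-\mathsf A)$ with
\begin{equation}\label{Amat}
\mathsf A1=2+e,\qquad\mathsf Ae=1+\theta+(2+\theta)e,\qquad\mathsf A\bc=(1-\theta)\bc .
\end{equation}

Differentiating $\Sigma(U_u\varphi,\psi)=\int_u^\infty ds\,e^{-\alpha(s-u)}\Gamma(U_s\varphi,U_{s-u}\psi)$ gives
\begin{equation}\label{lyap}
\frac d{du}\Sigma(U_u\varphi,\psi)=-\Gamma(U_u\varphi,\psi)-\Sigma\big(U_u\varphi,(\Lambda^\dagger-\alpha)\psi\big).
\end{equation}
We take $\varphi=\eta$ kinetic, integrate over $u$ and insert Eq.~(\ref{split}):
\begin{equation}
\Sigma(\eta,\psi)=\int_0^\infty\!du\,\Big\{p\big[(\chi,\eta_ua_\psi)-\Sigma(\eta_u,r_\psi)\big]+\Sigma\big(\eta_u,(\mathsf H-\alpha)\psi\big)\Big\}.
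\end{equation}
By Eq.~(\ref{prelim}) the square bracket is $O(pe^{-\delta u})$. Let $x$ be the supremum of $|\Sigma(\eta,\psi)|$ over normalized kinetic $\eta$ and $\psi\in\mathcal I$. It is finite by Eq.~(\ref{growth}). Since $\mathsf H-\alpha=O(p)$, we have $x\le Cp^2+Cpx$, and therefore
\begin{equation}\label{decouple}
\Sigma(\eta,\psi)=O(p^2).
\end{equation}

Two effects of order $p$ have cancelled. A kinetic fluctuation changes the later loss of $\psi$, and each annihilation changes $\eta$ and $\psi$ together. Both are governed by the same function $a_\psi$.

\subsection{Global fluctuations}

We now evaluate Eq.~(\ref{lyap}) at $u=0$ with $\varphi,\psi\in\mathcal I$. By Eq.~(\ref{decouple}), the terms $p\Sigma(r_\varphi,\psi)$ and $p\Sigma(\varphi,r_\psi)$ are $O(p^3)$. Dividing by $\alpha/2$ leaves the closed system
\begin{equation}
\Sigma(\mathsf A\varphi,\psi)+\Sigma(\varphi,\mathsf A\psi)=[(\varphi_1+\varphi_2)(\psi_1+\psi_2)]+O(p^2).
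\end{equation}
Besides $\theta$, it involves two averages over colliding pairs,
\begin{equation}
\kappa=\frac{[(e_1+e_2)^2]-[e_1+e_2]^2}{2(4+\theta)},\qquad\varpi=\frac{[\,|\bc_1+\bc_2|^2]}d-1 .
\end{equation}
The eigenvalues of $\mathsf A$ are $1$, $3+\theta$ and $1-\theta$, so the system is uniformly invertible for small $p$. With subscripts $N,E,P$ standing for $1,e,c_x$, its solution is
\begin{align}
\Sigma_{NN}&=\frac{2+\kappa}{3+\theta}+O(p^2),&
\Sigma_{NE}&=\frac{2(1+\theta-\kappa)}{3+\theta}+O(p^2),\label{res1}\\
\Sigma_{EE}&=\frac{2(1+\theta)^2+(7+\theta)\kappa}{3+\theta}+O(p^2),&
\Sigma_{PP}&=\frac{1+\varpi}{2(1-\theta)}+O(p^2).\label{res2}
\end{align}
The remaining cross-correlations vanish by isotropy.

For $\chi=M$, the variable $c_1^2+c_2^2$ of a colliding pair has a gamma law of shape $d+\frac12$. Thus $\theta\to1/(2d)$, the numerator of $\kappa$ tends to $2(2d+1)/d^2$, and $\varpi\to0$. The limits of $(\Sigma_{NN},\Sigma_{NE},\Sigma_{EE},\Sigma_{PP})$ as $p\to0$ are $(\frac{12}{17},\frac{10}{17},\frac{55}{34},\frac23)$ for disks and $(\frac{328}{475},\frac{294}{475},\frac{609}{475},\frac35)$ for spheres.

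\subsection{Accuracy of the projection hypothesis}

The hypothesis $\mathcal P\Lambda=\mathcal P\Lambda\mathcal P$ of Ref.~\cite{II} amounts to replacing $U_u$ by $e^{u\mathsf H}$ in Eq.~(\ref{pair}). Our formulas amount to making this replacement in Eq.~(\ref{Sigma}). The two procedures are not equivalent.

Elastic collisions conserve $\bc_1\cdot\bc_2$, so $\mathcal T(c_x,c_x)=-\alpha[c_{1x}c_{2x}]=\alpha(\theta-\varpi)/2$. The projected momentum variance, written $\frac12+a^s_{3i,3i}$ in Ref.~\cite{II}, is therefore
\begin{equation}
\Sigma^{\rm proj}_{PP}=\frac12+\frac{\theta-\varpi}{2(1-\theta)}=\frac{1-\varpi}{2(1-\theta)} .
\end{equation}
Compared with Eq.~(\ref{res2}), $\varpi$ enters with the opposite sign. In Appendix~\ref{aD} we prove, without truncating any expansion, that $\varpi/p$ has a strictly positive limit. Hence
\begin{equation}\label{wrong}
\lim_{p\to0}\frac{\Sigma_{PP}-\Sigma_{PP}^{\rm proj}}p=\frac{2d}{2d-1}\lim_{p\to0}\frac\varpi p>0 .
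\end{equation}
The projection fails at first order even when it is evaluated with the exact profile.

As an illustration only, take the first Sonine approximation $\chi\simeq M[1+a_2L_2^{(d/2-1)}(c^2)]$. To linear order it gives $\varpi\simeq(d+2)a_2/(4d)$ and $\theta\simeq1/(2d)+(2d+3)a_2/(8d)$. For disks, $\Sigma_{PP}\simeq\frac23(1+\frac{13}{12}a_2)$, whereas $\Sigma^{\rm proj}_{PP}\simeq\frac23(1+\frac1{12}a_2)$. In this approximation the projection misses most of the dependence on $p$.

\section{Two-time correlations in the HDS}\label{s5}

For $\varphi\in\mathcal I$, Eq.~(\ref{split}) and Duhamel's formula give
\begin{equation}
U_u\varphi=e^{u\mathsf H}\varphi-p\int_0^u\!ds\;U_{u-s}\,r_{e^{s\mathsf H}\varphi}.
\end{equation}
The integral is a kinetic function of size $O(e^{\beta u})$. Equations (\ref{CLT}) and (\ref{decouple}) then yield, for $\varphi,\psi\in\mathcal I$ and uniformly in $u\ge0$,
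\begin{equation}
\lim\langle X_{\tau+u}(\varphi)X_\tau(\psi)\rangle=\Sigma\big(e^{-\alpha u\mathsf A/2}\varphi,\psi\big)+O\big(p^3e^{-(\alpha/2-\beta)u}\big).
\end{equation}
The matrix $\mathsf A$ is that of the linearized macroscopic equations. Onsager regression, which in Ref.~\cite{II} follows from the projection, therefore holds up to $O(p^3)$ provided the exact equal-time covariances are used. In particular, the normalized autocorrelation of $X(c_x)$ is $e^{-(\alpha/2-\beta)u}[1+O(p^3)]$ at all lags.

\section{Conclusions}\label{s6}

For weak annihilation we have derived the global fluctuations of the HDS from the stochastic particle dynamics, with no closure. They are Gaussian, independent of the initial velocity law, and stationary in scaled variables for as long as many particles remain. Equations (\ref{res1}) and (\ref{res2}) give their covariances including the first order in $p$, at which the earlier momentum variance is incorrect. By Eq.~(\ref{pair}), this correction also applies to the kinetic equations of Ref.~\cite{II}, whatever microscopic dynamics they are taken to describe.

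The results have three limitations. The threshold $p_0$ and the constants in the error terms come from compactness arguments, so we make no numerical claim at the values of $p$ simulated in Ref.~\cite{II}. For general $p$, the existence of a profile satisfying (A) and (S) remains a hypothesis. Finally, the theorem concerns the homogeneous stochastic model, and its extension to Newtonian dynamics is not addressed.

\appendix

\section{Estimates on the kinetic equation}\label{aA}

\subsection{Moments and weak continuity}

An elastic collision shares the sum $w_2(\bc_1)+w_2(\bc_2)$ in fractions $z$ and $1-z$. Because the angular density is bounded, the average of $z^{k/2}+(1-z)^{k/2}$ is at most $1-\epsilon_k$ for $k\ge3$, with $\epsilon_k>0$. Using $|w_1(\bc_1)-w_1(\bc_2)|\le c_{12}\le w_1(\bc_1)+w_1(\bc_2)$, we obtain Povzner's inequality, uniformly in $p$:
\begin{equation}
c_{12}\overline{\Delta w_k}\le-\epsilon_kw_{k+1}(\bc_1)+Cw_k(\bc_1)w_1(\bc_2)+(1\leftrightarrow2).
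\end{equation}
Nonnegative solutions of Eq.~(\ref{BE}) therefore satisfy
\begin{equation}\label{mom}
\frac d{d\tau}\|g\|_k\le-\epsilon_k\|g\|_0\|g\|_{k+1}+C(1+\|g\|_1)\|g\|_k,\quad
\frac d{d\tau}\|g\|_2\le C\|g\|_2,\quad
\frac d{d\tau}\|g\|_0\ge-2\|g\|_1\|g\|_0 .
\end{equation}
The same inequalities hold for the drifts of the moments of $\mu_\tau$.

We also need the linear equation with a background $g_\tau\ge0$ and a source $q$,
\begin{equation}\label{lin}
\partial_\tau h=2B(g,h)+\mathcal Dh+q .
\end{equation}
The difference of two solutions of Eq.~(\ref{BE}) obeys it with $q=0$ and $g$ their half-sum. Test Eq.~(\ref{lin}) against $w_k\,\mathrm{sgn}\,h$; in unscaled variables this is the usual calculus for signed measures \cite{Nor}. The collision term is at most $\iint c_{12}\{\overline{\Delta w_k}+2w_k(\bc_2)\}|h|(d\bc_1)g(d\bc_2)$, so
\begin{equation}\label{kato}
\frac d{d\tau}\|h\|_k\le-\epsilon_k\|g\|_0\|h\|_{k+1}+C(1+\|g\|_{k+1})\|h\|_k+\|q\|_k .
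\end{equation}

Solutions are constructed as usual by truncating the collision rate and passing to a weak limit. Equation (\ref{kato}) with $k=3$ gives uniqueness among solutions bounded in $\cM_4$. Weak limits of such solutions are again solutions. By compactness and uniqueness, they depend weakly continuously on the data, the background and $(p,\alpha,\beta)$, uniformly on bounded time intervals.

Let $J_\tau(g)$ be the propagator of Eq.~(\ref{lin}) with background $\Phi_\tau g$, and let $\mathcal B_R=\{g\ge0:\|g\|_0\ge1/R,\ \|g\|_4\le R\}$. For $g\in\mathcal B_R$, Eq.~(\ref{mom}) bounds $\int_0^T\|\Phi_\tau g\|_5\,d\tau$. If $g$ and $g+h_0$ lie in $\mathcal B_R$, Eq.~(\ref{kato}) shows that the difference $h$ of their solutions obeys $\sup_{\tau\le T}\|h\|_4+\int_0^T\|h\|_5\,d\tau\le C\|h_0\|_4$. It also solves Eq.~(\ref{lin}) with background $\Phi_\tau g$ and source $B(h,h)$, and $\|B(h,h)\|_4\le C\|h\|_5\|h\|_4$. Thus, for $\tau\le T$,
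\begin{equation}\label{taylor}
\|J_\tau(g)\|\le C_{R,T},\qquad\|\Phi_\tau(g+h_0)-\Phi_\tau g-J_\tau(g)h_0\|_4\le C_{R,T}\|h_0\|_4^2 .
\end{equation}

\subsection{Smoothing by two collisions}\label{smooth}

Write $2B(g,h)=-\nu_gh+K_gh$, where $K_gh=G_gh-\nu_hg$ and
\[
(G_gh,\varphi)=\iint c_{12}\,\overline{\varphi_1'+\varphi_2'}\;h(d\bc_1)g(d\bc_2).
\]
Let $W$ be the propagator of $\mathcal D-\nu_g$ between two times. It multiplies by a bounded continuous function and dilates. The following property is a form of the regularizing effect of the iterated gain term \cite{Abr,LM}.

\emph{If $h$, $g$, $g'$ and the background in $W$ converge weakly, staying bounded in $\cM_4$, and the parameters converge, then $G_{g'}WG_gh$ converges in $\cM_0$.}

First take $h,g,g'$ to be Dirac masses at $\bc_1,\bc_2,\bc_3$. If $c_{12}\to0$, the total mass tends to zero. Otherwise the measure is the image of a density in the two scattering directions under the map giving the final velocity $\bc''$.

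The intermediate velocity $\bc'$, after dilation, ranges over a sphere, and $(\bc''-\bc')\cdot(\bc''-\bc_3)=0$. Varying the second direction moves $\bc''$ tangentially to the sphere of diameter $[\bc',\bc_3]$. The normal displacement satisfies
\[
d\bc''\cdot(2\bc''-\bc'-\bc_3)=d\bc'\cdot(\bc''-\bc_3).
\]
The map therefore has rank $d$ unless $\bc'=\bc_3$ or $\bc''-\bc_3$ is normal to the first sphere at $\bc'$. These exceptions form a null set. Discard a neighborhood of it with small measure, and complete the map locally to a diffeomorphism. The change of variables formula then shows that the image is $L^1$-continuous in $(\bc_1,\bc_2,\bc_3)$, jointly with $W$ and the parameters.

The norm of this image is at most $C\prod_iw_2(\bc_i)$, so large velocities contribute uniformly little. On a compact set, a continuous $L^1$-valued function is uniformly close to a finite sum of fixed elements of $L^1$ with continuous coefficients. Integration against $h\otimes g\otimes g'$ proves the property.

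\subsection{Backgrounds weakly close to the profile}

Set $\omega_e=\alpha-\nu(0)$. The inequality $c_{12}\le c_1+c_2$ is strict with positive probability, so $\alpha\le(\chi,\nu)<2\nu(0)$. Hence $\omega_e<\alpha/2$ for every $p$.

\medskip\noindent\textbf{Lemma.} \emph{Fix $k\ge4$, a profile $\chi$ (possibly $M$, with $p=0$) and $\omega>\omega_e$. Let $(p_n,\alpha_n,\beta_n)$ be nonnegative and tend to $(p,\alpha,\beta)$. Let $g^n_\tau\ge0$ be bounded in $\cM_4$ and tend weakly to $\chi$, both locally uniformly in $\tau$, with $\limsup_n\int_\tau^{\tau+1}\|g^n_s\|_{k+1}ds\le R$ for all $\tau$. Let $h^n$ solve Eq.~(\ref{lin}) with $q=0$, $\|h^n_0\|_k\le1$ and $h_0^n\to h_0$ weakly. Then}
\begin{equation}\label{key}
\limsup_n\|h^n_T\|_k\le Ce^{\omega T}+C\int_0^T\!ds\,e^{\omega(T-s)}\|S_sh_0\|_2 ,
\end{equation}
\emph{with $C$ independent of $T$ and of the sequences.}\medskip

To prove this, note that $\nu_{g^n}/\nu\to1$ uniformly in $\bc$, and that $\nu\ge\max(\nu(0),c)$. The upper limit of the norm of $W^n(s,r)$ is then at most $Ce^{\omega_e(s-r)}$ on both $\cM_0$ and $\cM_1$. Indeed, outside a fixed ball the excess $\nu-\nu(0)$ compensates for the growth of $w_1$ under dilation, and inside that ball the total growth is bounded.

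Iterating Duhamel's formula, with $*$ the time-ordered integral, gives
\[
h=Wh_0+W*KWh_0+W*KW*Kh .
\]
In $\cM_0$, the first two terms have upper limit at most $C(1+\tau)e^{\omega_e\tau}$. In the third we split
\[
KWKh=GWGh-GW(\nu_hg)-\nu_{WKh}\,g .
\]
Here $h^n_r\to S_rh_0$ weakly. The first piece converges in norm by Sec.~\ref{smooth}. In the other two, $\nu_h$ and $\nu_{WKh}$ converge locally uniformly and are $O(w_1)$, so $\|\nu_hg\|_1$ and $\|\nu_{WKh}\,g\|_0$ converge to the norms of the limits. Consequently
\begin{equation}\label{tv}
\limsup_n\|h^n_\tau\|_0\le C(1+\tau)e^{\omega_e\tau}+C\int_0^\tau\!dr\,(\tau-r)e^{\omega_e(\tau-r)}\|S_rh_0\|_2 .
\end{equation}
Finally, insert $\|h\|_{k+1}\ge L\|h\|_k-C_L\|h\|_0$ in Eq.~(\ref{kato}), with $L$ large in terms of $R$. For large $n$ this gives $\|h^n_T\|_k\le Ce^{\omega_eT}+C\int_0^Te^{\omega_e(T-s)}\|h_s^n\|_0\,ds$. Together with Eq.~(\ref{tv}), it proves the Lemma.

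We draw two consequences. First take $g^n=\chi$. Any sequence in the unit ball has a weakly convergent subsequence, and we apply Eq.~(\ref{key}) after subtracting the limit. It follows that the image of the ball under $S_T$ is covered by finitely many balls of radius $Ce^{\omega T}$. By Nussbaum's formula \cite{Nus}, the essential spectral radius is the limit of the $n$th roots of such covering radii for the $n$th powers. For $S_1$ it is thus at most $e^{\omega_e}$. Any spectral point of larger modulus has a finite-dimensional eigenspace, invariant under $S_\tau$, which contains an eigenvector of $\Lambda$. Hence (S) implies Eq.~(\ref{growth}).

Second, assume (S), and take $\omega<\alpha/2$ larger than both $\omega_e$ and an admissible exponent in Eq.~(\ref{growth}). Suppose $g^n\to\chi$ weakly and $\|g^n\|_4\to\|\chi\|_4$. By Eq.~(\ref{mom}), the backgrounds $\Phi_\tau g^n$ satisfy the Lemma with $k=4$ and $R$ depending only on $\chi$. For a large fixed $T$ we get $\limsup_n\|J_T(g^n)\|<e^{\omega T}$. Arguing by contradiction, there are then $\varepsilon>0$ and a finite family of functions $\phi_j$, consisting of $w_4$, $1$ and other bounded continuous functions, such that for $g\ge0$
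\begin{equation}\label{block}
|g-\chi|_*\equiv\max_j|(g-\chi,\phi_j)|\le2\varepsilon\quad\Longrightarrow\quad\|J_T(g)\|\le e^{\omega T}.
\end{equation}
An empirical measure can meet this condition without being close to $\chi$ in norm.

\section{Proof of the Gaussian limit}\label{aB}

We follow the Boltzmann prediction made from the current state of the gas. This device comes from Refs.~\cite{Kol,MM} and, in martingale form, Ref.~\cite{Hey}. Here it is combined with Eq.~(\ref{block}) and with a stopping time defined by the predicted future trajectory.

Let $\tau_f$ be the last observation time, with $N_H(\tau_f)$ large. Constants do not depend on $N_0$ or $\tau_f$. We divide time into blocks $[r,r+T)$, where $r$ is a multiple of $T$. By (A) and Eq.~(\ref{mom}), $f_\tau$ has mass bounded below and all moments bounded. We may assume $2\varepsilon<\inf_\tau\|f_\tau\|_0$. Moreover, $|f_r-\chi|_*\le\varepsilon$ for all but finitely many $r$.

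\subsection{Response to one collision}

Call $g$ \emph{regular at time $s$} if $g\in\mathcal B_R$ and $|\Phi_{r-s}g-f_r|_*\le\varepsilon$ for every multiple $r$ of $T$ in $[s,\tau_f]$. The large constant $R$ is fixed below. Suppose that $g$ is regular, $g+h\ge0$ and $\|h\|_4\le N_H(s)^{-1/2}$. Then, for $s\le\tau\le\tau_f$,
\begin{equation}\label{resp}
\|J_{\tau-s}(g)\|\le Ce^{\omega(\tau-s)},\qquad
\|\Phi_{\tau-s}(g+h)-\Phi_{\tau-s}g-J_{\tau-s}(g)h\|_4\le Ce^{2\omega(\tau-s)}\|h\|_4^2 .
\end{equation}

The first bound follows from Eq.~(\ref{block}), with Eq.~(\ref{taylor}) used on the boundedly many early or incomplete blocks. For the second, let $x_j$ and $y_j$ be the norms of the difference and of the remainder after $j$ blocks. Apart from a bounded factor on those exceptional blocks,
\[
x_{j+1}\le(e^{\omega T}+Cx_j)x_j,\qquad y_{j+1}\le e^{\omega T}y_j+Cx_j^2,
\]
as long as the perturbed state starts each block in $\mathcal B_{2R}$. Now $e^{\omega(\tau_f-s)}\|h\|_4\le N_H(\tau_f)^{-1/2}$ is small. Induction gives $x_j\le Ce^{\omega jT}\|h\|_4$, which keeps the state in $\mathcal B_{2R}$. Summing the second recursion proves Eq.~(\ref{resp}).

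\subsection{Martingale decomposition}

We treat the initial sampling as $N_0$ successive jumps $(\delta_{\bv_i}-f_0)/N_0$ at time zero, starting from $f_0$. They have mean zero and preserve mass and positivity. Let $\tau_*$ be the first time, or initial step, at which $\mu_s$ is not regular or a jump $\delta\mu_s$ is \emph{large}, meaning $\|\delta\mu_s\|_4>N_H(s)^{-1/2}$.

Before $\tau_*$, the drift of $\|\mu_s\|_k$ is at most $C_k-\|\mu_s\|_k$. Thus $\langle\|\mu_s\|_k1_{s<\tau_*}\rangle\le C_k$ for all $k$. By Jensen's inequality, all powers of $\|\mu_s\|_k$ are bounded in the same way. For a sum of nonnegative jumps $a$ with compensator $A$ one has $\langle(\sum a)^q\rangle\le C_q\langle A^q+\sum a^q\rangle$ \cite{Bur}. Since a collision has $\|\delta\mu\|_4\le C[w_4(\bc_1)+w_4(\bc_2)]/N_H$, we obtain
\begin{equation}\label{jumps}
\Big|\sum_{s\in[r,r+T),\,s\le\tau_*}\|\delta\mu_s\|_4^m\Big|_q\le C_{m,q}N_H(r)^{1-m},\qquad m,q\ge1,
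\end{equation}
where $|\cdot|_q$ is the $L^q$ norm over realizations. The initial jumps obey the same bound.

Fix $\tau\le\tau_f$ and $|\varphi|\le w_4$, and consider $(\Phi_{\tau-s}\mu_s,\varphi)$. Between jumps its derivative is $-(J_{\tau-s}(\mu_s)B(\mu_s,\mu_s),\varphi)$. This is seen in unscaled variables, where the configuration is constant and the flow is autonomous. It is exactly minus the mean rate of the linearized jumps $(J_{\tau-s}(\mu_{s-})\delta\mu_s,\varphi)$.

Let $Y$ be the compensated sum of these linearized jumps, stopped at $\tau_*$. It is a martingale. For $u\le\min(\tau,\tau_*)$, if no large jump has occurred, Eq.~(\ref{resp}) gives
\begin{equation}\label{dec}
(\Phi_{\tau-u}\mu_u-f_\tau,\varphi)=Y_u+O(Z_u),\qquad Z_u=\sum_{s\le\min(u,\tau_*)}e^{2\omega(\tau-s)}\|\delta\mu_s\|_4^2 .
\end{equation}
The quadratic variation of $Y$ is also at most $CZ$. The sum of Eq.~(\ref{jumps}) over blocks is geometric because $2\omega<\alpha$. The Burkholder--Davis--Gundy inequality then yields
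\begin{equation}\label{size}
\Big|\sup_{s\le u}|Y_s|\Big|_{2q}^2+|Z_u|_q\le C_q\,\frac{e^{2\omega(\tau-u)}}{N_H(u)} .
\end{equation}

\subsection{Probability of stopping}

We claim that for every $q$ and every block starting at $r\le\tau_f$,
\begin{equation}\label{stop}
\mathrm{Prob}\{\tau_*\in[r,r+T),\ \tau_*\le\tau_f\}\le C_qN_H(r)^{-q}.
\end{equation}
Stopping can occur in three ways.

(i) A large jump. This is controlled by Eq.~(\ref{jumps}) with $m$ large.

(ii) An exit from $\mathcal B_R$. At the start of the block $|\mu_r-f_r|_*\le\varepsilon$. For $r=0$ this concerns the state after sampling, and its failure falls under (iii). Since $N$ and $E$ never increase, $\|\mu_s\|_2$ is bounded on the block independently of $R$. By Eq.~(\ref{mom}), $e^{-C(s-r)}\|\mu_s\|_4$ has nonpositive drift and $e^{C(s-r)}\|\mu_s\|_0$ has nonnegative drift, with $C$ independent of $R$. We fix $R$ so large that an exit requires one of their martingale parts to exceed a positive constant. These parts are $O(N_H(r)^{-1/2})$ in every $L^q$, by Eq.~(\ref{jumps}).

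(iii) The prediction for a later grid time $r'$ deviates by $\varepsilon$. Apply Eqs.~(\ref{dec}) and (\ref{size}) with $\tau=r'$, $\varphi=\phi_j$ and $u=\min(r+T,r')$. Since $e^{\alpha(\tau_f-r)}\le N_H(r)$, the right side of Eq.~(\ref{size}) is at most $C_qN_H(r)^{2\omega/\alpha-1}$, a negative power. There are only $O(\log N_H(r))$ choices of $r'$. Markov's inequality completes the proof of Eq.~(\ref{stop}).

On the event in Eq.~(\ref{stop}), monotonicity of $N$ and $E$ gives $\|\mu_\tau\|_2\le e^{(\alpha+2\beta)(\tau-r)}\|\mu_r\|_2$ for $r\le\tau\le\tau_f$. Hence $|X_\tau(\varphi)|$ is bounded by a fixed power of $N_H(r)$ when $\varphi=O(w_2)$. For $r=0$ there is an extra factor $1+\|\mu_0\|_2$, all of whose moments are bounded. Summing over $r$, the event $\tau_*\le\tau$ contributes $o(1)$ to each moment of $X_\tau$. Equations (\ref{dec}) and (\ref{size}) now show that all moments of $X_\tau(\varphi)$ are bounded, and that $X_\tau(\varphi)-N_H(\tau)^{1/2}Y_\tau\to0$ in probability.

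\subsection{Passage to the limit}

By Eq.~(\ref{size}), times before $\tau-L$ contribute $O(e^{-(\alpha/2-\omega)L})$ to $N_H(\tau)^{1/2}Y_\tau$. The rest has predictable variance
\[
\int_0^L\!du\,e^{-\alpha u}\,\Gamma_{\mu_{\tau-u}}(\varphi^u,\varphi^u)\,1_{\tau-u<\tau_*},\qquad\varphi^u(\bc)=(J_u(\mu_{\tau-u})\delta_\bc,\varphi).
\]
For fixed $u$, the preceding bounds and (A) show that $\mu_{\tau-u}\to\chi$ weakly in probability, with moments bounded in probability. By weak continuity, $\varphi^u\to U_u\varphi$ locally uniformly, and $|\varphi^u|\le C_Lw_4$. The integrand is bounded in $L^2$. The variance therefore converges in probability to the integral in Eq.~(\ref{Sigma}), cut at $L$.

The expected sum of the fourth powers of the scaled jumps is $O(1/N_H(\tau))$, which gives the Lindeberg condition. Together with convergence of the predictable variance to a constant, this implies a normal limit \cite{JS}. We then let $L\to\infty$.

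The same argument applies to linear combinations at several times. The cross-variance tends to
\[
e^{-\alpha u/2}\int_0^\infty\!ds\,e^{-\alpha s}\,\Gamma(U_{u+s}\varphi,U_s\psi),
\]
which is Eq.~(\ref{CLT}). Since all moments are bounded, they converge as well.

\section{The HDS for weak annihilation}\label{aC}

\subsection{Existence and approach to the Maxwellian}

We use the dynamical fixed point method, as in Ref.~\cite{BL}. Normalize a solution at each time to unit mass, zero mean and second moment $d/2$. Use the clock $ds=nv\,dt$, where $n$ and $v$ are its density and thermal velocity. It then satisfies
\[
\partial_sg=B(g,g)+\hat\alpha g-\nabla\cdot[(\hat\beta\bc+\hat\bu)g],\qquad|\hat\alpha|+|\hat\beta|+|\hat\bu|\le Cp\|g\|_3 .
\]
Since $\|g\|_3\|g\|_4\le\|g\|_2\|g\|_5$, for small $p$ we get $\partial_s\|g\|_4\le C-\frac12\epsilon_4\|g\|_5$. The coefficients thus stay bounded and $s$ covers $[0,\infty)$.

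For large $R$, the set $\mathcal Z$ of normalized measures with $\|g\|_4\le R$ is invariant and absorbs every solution. It is convex and weakly compact. The inequality $\|g\|_{k+1}\ge\|g\|_k^{1+1/k}$ bounds all moments uniformly after a unit of time in $\mathcal Z$. The Schauder--Tychonoff theorem gives isotropic points of period $2^{-n}$. Any limit of these is stationary, and is therefore a profile $\chi$.

Next we show that, for any weak neighborhood of $M$, all solutions eventually remain in it if $p$ is small enough. In particular $\chi\to M$ as $p\to0$. If this failed, compactness would give an elastic solution in $\mathcal Z$, defined for all real $s$, and different from $M$. We exclude such solutions by the method of Refs.~\cite{Abr,LM}, adapted to include disks.

On $\mathcal Z$ the frequency $\nu_g$ is bounded below. Duhamel's formula from $s=-\infty$ gives $g=\frac14W*G_gW*G_gg$, with exponentially decaying $W$. By Sec.~\ref{smooth}, the set $\mathcal E$ of values of such solutions is compact in $L^1$.

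It is also bounded in $L^{5/4}$. To see this, put $\mathbf m=(\bc_1+\bc_2)/2$, $a=c_{12}/2$ and $\rho=a+|\bc_3-\mathbf m|$. The uniform law on the sphere of diameter $[\bc',\bc_3]$ is proportional to $|\bc'-\bc_3|^{2-d}\delta((\bc-\bc')\cdot(\bc-\bc_3))$. Multiply by the two collision rates and average over $\bc'$. At $\bc=\bc_3+r\hat{\mathbf n}$, the twice-scattered density is at most
\[
C\rho^{3-d}\,r^{-1}(1-y^2/a^2)^{(d-3)/2}\,1_{|y|<a},\qquad y=r+(\bc_3-\mathbf m)\cdot\hat{\mathbf n}.
\]
Its $L^{5/4}$ norm is at most $C(1+\rho)^2$. For $d=2$ this uses the fact that the singular exponents in the radial integral satisfy $\frac14+\frac58<1$. Integrating over the three velocities proves the bound.

The functional $\int g\log g$ is thus continuous on $\mathcal E$ and attains its maximum there. By the $H$ theorem it is constant along the past of a maximizer, which must then be $M$. Since $M$ is also the unique minimizer, $\mathcal E=\{M\}$.

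\subsection{Contraction and bounds on the profile}

Let $S^0_\tau$ be the elastic semigroup and $\Pi$ the projector $\mathcal P$ for $\chi=M$. On $L^2(M^{-1})$ the generator is self-adjoint and nonpositive, with kernel $M\mathcal I$. Hence $S^0_\tau(1-\Pi)\to0$ on a dense subset of $L^1(w_k)$. The essential spectral radius is below $1$ by Appendix~\ref{aA}. The spectral projection onto moduli $\ge1$ has finite rank and vanishes on that dense set, so it is zero. Thus $S^0_\tau(1-\Pi)$ decays exponentially in norm on $L^1(w_k)$, and on $\cM_k$ by weak approximation.

Insert this decay in the Lemma at $p=0$, and argue by contradiction as for Eq.~(\ref{block}). For given $k\ge4$ and $R$ there is a $T$ such that solutions of Eq.~(\ref{lin}) satisfy
\begin{equation}\label{contr}
\|h_T\|_k\le\tfrac12\|h_0\|_k+C\|\Pi h_0\|_k+C\sup_\tau\|q\|_k ,
\end{equation}
provided $p,\alpha,\beta$ are small, $g_\tau$ stays in a small weak neighborhood of $M$, and $\|g_\tau\|_{k+1}\le R$. The last two terms come from Eq.~(\ref{kato}). We apply this inequality four times, always with $k\le10$.

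(a) The difference $\chi-M$ is a stationary solution with background $(\chi+M)/2$ and source $B(M,M)+\mathcal DM=O(p)$. It is annihilated by $\Pi$. Hence $\|\chi-M\|_k\le Cp$.

(b) Let $D(\bu)=\|\chi(\cdot-\bu)-\chi\|_k$. Comparing $\chi$ with its boosted version gives $D(e^{\beta T}\bu)\le\frac12D(\bu)+C|\bu|$ for small $\bu$. Since $D$ is locally bounded and $\beta\ge0$, iteration gives $D(\bu)\le2C|\bu|$. Therefore $\nabla\chi\in\cM_k$, which justifies Eq.~(\ref{modes}).

(c) The measure $e^{\beta\tau}\partial_i(\chi-M)$ solves Eq.~(\ref{lin}) with background $\chi$ and source $e^{\beta\tau}(\Lambda-\beta)\partial_iM=O(p)$. It is annihilated by $\Pi$, so $\|\nabla(\chi-M)\|_9\le Cp$.

(d) For $\psi\in\mathcal I$, the moments $(S_\tau h,\psi)$ change at rate $O(p)$. Thus $\mathcal QS_T$ has norm at most $\frac12+Cp$ on $\ker\Pi=\ker\mathcal P$. Since $\mathcal H$ is invariant, $\mathcal QS_\tau=\mathcal QS_\tau\mathcal Q$, and the second bound in Eq.~(\ref{small}) follows.

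An eigenvector with $\mathrm{Re}\,\lambda>-\delta$ therefore lies in $\mathcal H$, where the eigenvalues are $0$, $-\alpha-\beta$ and $\beta$. Because $2\beta/\alpha\to1/(2d)<1$, condition (S) holds.

\subsection{Condition (A)}

Let $g^0$ be the normalized solution at a late time. Define $g^{j+1}$ by normalizing $\Phi_Tg^j$, and put $x_j=\|g^j-\chi\|_4$. All the $g^j$ are weakly close to $M$, with uniformly bounded moments, so Eq.~(\ref{contr}) gives $\|\Phi_Tg^j-\chi\|_4\le x_j/2$. The normalization changes mass, mean and scale by $O(px_j)$. Using (b), we get $x_{j+1}\le(\frac12+Cp)x_j$, so the $x_j$ are summable.

At the corresponding times $t_j$, the unscaled density, thermal velocity and mean velocity thus satisfy
\[
n_j\sim ae^{-\alpha jT},\qquad v_j\sim be^{-\beta jT},\qquad\bu_j-\bu_\infty=o(v_j),
\]
for some $a,b>0$. Summing $(\alpha+\beta)(t_{j+1}-t_j)=(e^{(\alpha+\beta)T}-1)/(n_jv_j)$ gives $(\alpha+\beta)t_j\sim1/(n_jv_j)$.

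Choose the frame in which $\bu_\infty=0$. Rescaling the initial velocities changes $b$ but not $a$, so we can also arrange $a^\beta=b^\alpha$. Then $n_je^{\alpha\tau_j}\to1$ and $v_je^{\beta\tau_j}\to1$, so $f_{\tau_j}\to\chi$. Weak continuity and Eq.~(\ref{mom}) extend this to intermediate times, which proves (A).

\section{Sign of $\varpi$}\label{aD}

In this appendix $\nu=\nu_M$, $\bar\nu=(M,\nu)$, and $(\cdot|\cdot)$ is the scalar product of $L^2(M)$. The symbol $\mathbb E$ denotes the average over two independent Maxwellian velocities and the elastic scattering. Then $\bc_{12}$ and $\bc_+=\bc_1+\bc_2$ are independent standard Gaussian vectors. Let $\mathcal L$ be the elastic operator with $(\varphi|\mathcal L\varphi)=\frac14\mathbb E\,c_{12}(\Delta\varphi)^2$, and let $\perp$ denote the component orthogonal to $\mathcal I$.

By Eq.~(\ref{small}), $(\chi-M)/p$ is bounded. Any weak limit $y$ satisfies $\Pi y=0$ and $2B(M,y)|_{p=0}=M\nu^\perp$. The decay of $S^0_\tau(1-\Pi)$ makes the solution unique, so $y=-M\mathcal L^{-1}\nu^\perp$. Therefore
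\begin{equation}\label{slope}
\lim_{p\to0}\frac\varpi p=-\frac2{d\bar\nu}(\nu_+^\perp|\mathcal L^{-1}\nu^\perp),\qquad
\nu_+(\bc_1)=\int c_{12}(c_+^2-d)M(\bc_2)\,d\bc_2 .
\end{equation}
We determine the sign by showing that $\nu_+^\perp$ and $\nu^\perp$ are nearly antiparallel.

\subsection{Sonine coefficients}

Let $L_n=L_n^{(d/2-1)}(c^2)$, and let $\ell_n$ be its normalized version. The squared norms $(L_n|L_n)=(d/2)_n/n!$ are nondecreasing. The function $M\sum_nL_nz^n$ is a Maxwellian of relative temperature $1-z$, so Gaussian integration gives
\[
\sum_n(\nu|L_n)z^n=\bar\nu\Big(1-\frac z2\Big)^{1/2}\equiv\bar\nu\sum_nb_nz^n,
\]
\[
\sum_n(\nu_+|L_n)z^n=\bar\nu\Big\{\frac{z^2}4\Big(1-\frac z2\Big)^{-1/2}-\frac{dz}2\Big(1-\frac z2\Big)^{1/2}\Big\}.
\]
Thus $b_n/b_{n-1}=(2n-3)/(4n)$ and $(\nu_+|L_n)=-\bar\nu(n-1+d/2)b_{n-1}$. In particular $(\nu|\ell_2)<0<(\nu_+|\ell_2)$.

Set $\hat\nu=\nu^\perp/(\nu|\ell_2)$, $\hat\nu_+=\nu_+^\perp/(\nu_+|\ell_2)$ and $\rho=\hat\nu-\hat\nu_+$. Then $(\rho|\ell_2)=0$. For $n\ge3$ and $d=2,3$,
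\[
0<(\hat\nu|\ell_n)\le2^{1-n},\qquad
\frac7{10}\le\frac{(\hat\nu_+|\ell_n)}{(\hat\nu|\ell_n)}=\frac{n(n-1+d/2)}{(d+2)(2n-3)}\le\frac n4 .
\]
Hence $|(\rho|\ell_n)|\le\frac3{10}(n-2)2^{1-n}$, and
\begin{equation}\label{rho}
\sum_{n\ge3}\sqrt{2n+d/2}\;(\rho|\ell_n)^2\le\frac9{100}\sum_{n\ge3}n(n-2)^24^{1-n}=\frac7{100}.
\end{equation}

\subsection{Bounds on $\mathcal L$}

After symmetrization in the outgoing particles, the angular density lies between $3/4$ and $9/8$. For isotropic scattering the quadratic form equals $\frac12\mathbb E\,c_{12}F^2$, where $F$ is $\varphi_1+\varphi_2$ minus its average over the direction of $\bc_{12}$.

The function $F_n$ associated with $\ell_n$ has pure Hermite degree $2n$. Its norm is given by the classical eigenvalue for Maxwell molecules with isotropic scattering \cite{Bob},
\[
\lambda_n\equiv\tfrac12\mathbb EF_n^2=1-\overline{\cos^{2n}(\vartheta/2)+\sin^{2n}(\vartheta/2)}\ \ge\ \lambda_2>0,\qquad n\ge2 .
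\]
Since $F_2\propto(\bc_+\cdot\bc_{12})^2-c_+^2c_{12}^2/d$,
\begin{equation}\label{upper}
(\ell_2|\mathcal L\ell_2)\le\frac98\lambda_2\frac{\mathbb E\,c_{12}^5}{\mathbb E\,c_{12}^4}\le\frac98\lambda_2\sqrt{d+4}.
\end{equation}

For a lower bound, note that $F$ contains only angular momenta $l\ge2$ in $\bc_{12}$. On such functions Hardy's inequality reads $\int|\nabla\Psi|^2\ge(1+d/2)^2\int\Psi^2/c_{12}^2$. With $\Psi=Fe^{-c_{12}^2/4}$ it gives $(1+d/2)^2c_{12}^{-2}\le\mathcal N+d/2$ as quadratic forms, where $\mathcal N$ is the Hermite degree operator. Both operators preserve this subspace. Inversion reverses operator inequalities and the square root preserves them, so $c_{12}\ge(1+d/2)(\mathcal N+d/2)^{-1/2}$. For isotropic $\varphi$ we conclude that
\begin{equation}\label{lower}
(\varphi|\mathcal L\varphi)\ge\frac34\lambda_2\Big(1+\frac d2\Big)\sum_{n\ge2}\frac{(\varphi|\ell_n)^2}{\sqrt{2n+d/2}} .
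\end{equation}

Let $I=(\hat\nu|\mathcal L^{-1}\hat\nu)$. Since $(\hat\nu|\ell_2)=1$, the Cauchy--Schwarz inequality gives $I\ge1/(\ell_2|\mathcal L\ell_2)$. Equations (\ref{rho})--(\ref{lower}) then imply
\[
\frac{(\rho|\mathcal L^{-1}\rho)}I\le\frac32\,\frac{\sqrt{d+4}}{1+d/2}\,\frac7{100}<\frac14 .
\]
A second use of the Cauchy--Schwarz inequality gives $(\hat\nu_+|\mathcal L^{-1}\hat\nu)=I-(\rho|\mathcal L^{-1}\hat\nu)\ge I/2>0$. The two normalizing coefficients have opposite signs, so the limit (\ref{slope}) is strictly positive. This proves Eq.~(\ref{wrong}).

\end{document}
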